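\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\interior}{\mathrm{int}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{A convex metric for $\sigma$-compact locally path connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54E35; Secondary 54F15, 54D05, 53C23}
\keywords{convex metric, geodesic, length, $\sigma$-compact, locally path connected}

\begin{abstract}
Bing and Moise proved that every locally connected continuum has a convex metric, and Bing asked which non-compact spaces have one. We answer this question for $\sigma$-compact spaces: such a space has a compatible convex metric if and only if it is metrizable, connected and locally path connected.

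The metric comes from a length function which counts the crossings of a path with the level sets of countably many functions, using geometrically decreasing weights. The functions are built so that all of them decrease along a rich family of paths. Examples show that the metric cannot always be made complete, even if the space is completely metrizable, and that one step of the proof fails without $\sigma$-compactness.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A \emph{segment} in a metric space $(X,d)$ is a subset isometric to a compact interval. The metric $d$ is \emph{convex}, or geodesic, if any two points of $X$ are the ends of a segment. The balls of a convex metric are path connected. Hence a topological space which has a compatible convex metric is connected and locally path connected.

Menger \cite{Menger} asked whether these conditions suffice for compact metric spaces, and Bing \cite{Bing49} and Moise \cite{Moise} proved that they do. Bing then raised the problem for non-compact spaces \cite{Bing52}. The conditions are known to suffice in three further cases:
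\begin{itemize}
\item for locally compact spaces (Tominaga and Tanaka \cite{TT});
\item for spaces containing no simple closed curve (Mayer and Oversteegen \cite{MO});
\item for spaces with property S, that is, with finite covers by connected sets of arbitrarily small diameter (Nikiel, Stasyuk, Tuncali and Tymchatyn \cite{NSTT}).
\end{itemize}
To our knowledge these are the most general results available. We prove the following.

\begin{thm}
\label{thm:main}
A $\sigma$-compact metrizable space admits a compatible convex metric if and only if it is connected and locally path connected. The metric can be chosen bounded.
\end{thm}

In particular, every connected, locally path connected $F_\sigma$ subset of $\mathbb{R}^n$ or of the Hilbert cube has a convex metric. Even in the plane such a set may lie outside all three classes above. For instance, let $J \subset \mathbb{C}$ be the union of the straight segments from $0$ to $e^{i/k}$, $k \geq 1$. It is not locally compact. In any compatible metric the tips stay away from $0$, so a small connected set contains at most one of them, and property S fails. The same is true after any locally connected continua are attached at the tips.

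Theorem \ref{thm:main} settles the $\sigma$-compact case of Bing's problem only. We do not decide the problem for arbitrary metrizable spaces, or even for separable complete ones.

\bigskip
The length used in the proof resembles the length function $\mathsf{len}$ of Hoehn, Oversteegen and Tymchatyn \cite{HOT}. They cut $\mathbb{R}^n$ into parallel strips, measure the passages of a path through the strips, add these with weights $2^{-k}$, and average over the position of the strips. The weights make the total finite however wild the path is. Their function is only subadditive, whereas a convex metric needs an additive length. We construct functions $g_k \colon X \to [0,1]$, and put
\[ \ell(\gamma) = \sum_{k=1}^\infty 2^{-k} \int_0^1 \# \{s : g_k(\gamma(s)) = t\} \, dt . \]
This is additive. Along with the $g_k$ we construct paths, called \emph{routes}, with the following properties:
\begin{enumerate}[label=(\textbf{R\arabic*})]
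\item every point is joined to a fixed base point by a route;
\item every $g_k$ is non-increasing along every route, so routes have finite length;
\item nearby points have routes which merge almost at once.
\end{enumerate}
These give a compatible length metric. To obtain shortest paths we then increase the weights near, but not on, an increasing sequence of compact sets.

Several classical devices appear on the way. Lemma \ref{lem:blob} adapts Sierpi\'nski's construction of small sets with property S (see \cite[Chapter 8]{Nadler}). The $g_k$ are monotone Urysohn functions in the style of Nachbin \cite{Nachbin}, and Lemma \ref{lem:landing} uses the usual coloring of a cubical cover. None of the convexification theorems above is used.

\bigskip
Section \ref{sec:flags} contains the topological preparation. We define $\ell$ in Section \ref{sec:definition}, establish (R1)--(R3) in Section \ref{sec:properties}, and prove Theorem \ref{thm:main} in Section \ref{sec:convex}. Section \ref{sec:examples} gives two examples.

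\section{Tame sets and flags}
\label{sec:flags}

Call a subset of a metric space \emph{tame} if it is closed and locally path connected. A locally finite union of tame sets is tame, and a connected tame set is path connected. To show that a set is locally path connected, it suffices to show that each of its points $z$ is joined to all nearby points by paths in the set whose diameters tend to $0$ as these points approach $z$.

In the next two lemmas $Y$ is a locally path connected metric space which is the union of compact sets $K_1 \subset K_2 \subset \cdots$.

\begin{lem}
\label{lem:blob}
Every point of $Y$ has connected tame neighborhoods of arbitrarily small diameter.
\end{lem}

\begin{proof}
Fix a point and $\varepsilon > 0$. Let generation $0$ consist of one path connected open neighborhood $V_0$ of the point, with $\diam(V_0) < \varepsilon$. Let $O_{n-1}$ be the union of all sets of generation less than $n$. Generation $n$ is a finite cover of $\overline{O_{n-1}} \cap K_n$ by path connected open sets which meet $\overline{O_{n-1}}$ and have diameter less than $2^{-n}\varepsilon$. Each of them meets a set of an earlier generation; choose one such set as its parent.

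Let $V^*$ be the union of $V$ and all its descendants. It is open and path connected, and $\diam(V^*) \leq 3 \cdot 2^{-n}\varepsilon$ if $V$ has generation $n$. Put $O = V_0^*$ and $Z = \overline{O}$. We must show that $Z$ is locally path connected at each $z \in Z \sm O$.

Such a point $z$ lies in the closure of no single $V$, since otherwise it would be covered by a later generation. Suppose $z \in \overline{V^*}$. The sets $W^*$, for $W$ a child of $V$, meet $V$, and only finitely many of them have diameter above any given positive number. Since $\dist(z,V) > 0$, some neighborhood of $z$ in $\overline{V^*}$ is covered by finitely many of the sets $\overline{W^*}$, each containing $z$. Iterating this, we obtain two facts.
\begin{enumerate}[label=(\roman*)]
\item If $z \in \overline{V^*} \sm O$, then a chain of successive descendants of $V$ converges to $z$. Hence $V^* \cup \{z\}$ is path connected.
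\item For each $n$, some neighborhood of $z$ in $Z$ is covered by finitely many sets $\overline{V^*}$ which contain $z$, with $V$ of generation at least $n$.
\end{enumerate}
Let $y$ belong to one of the sets $\overline{V^*}$ in (ii). If $y \in O$, then $y$ is joined to $V^*$ by arbitrarily small paths in $O$. If $y \notin O$, then (i) applies to $y$. In both cases (i), applied to $z$, shows that $y$ is joined to $z$ by a path in $Z$ of diameter at most $6 \cdot 2^{-n}\varepsilon$.
\end{proof}

\begin{lem}
\label{lem:tame nbhd}
Let $C \subset U \subset Y$, with $C$ closed and $U$ open. Then $C$ has a tame neighborhood $E \subset U$ each of whose components meets $C$.
\end{lem}

\begin{proof}
We choose finite families $\mathcal{B}_n$ inductively. Let $N_{n-1}$ be the union of the interiors of the sets chosen before step $n$. Cover the compact set $(C \cap K_n) \sm N_{n-1}$ by the interiors of finitely many connected tame neighborhoods of its points, contained in $U$ and of diameter less than $1/n$. These form $\mathcal{B}_n$.

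The members of $\mathcal{B}_n$ lie within $1/n$ of $C$, and for $n > m$ they lie within $1/n$ of $Y \sm N_m$. Every point of $C$ belongs to some $N_m$. So $\bigcup_n \mathcal{B}_n$ is locally finite, and its union is the required set.
\end{proof}

From now until Section \ref{sec:examples}, $X$ is a non-degenerate, $\sigma$-compact, connected and locally path connected metrizable space. We regard it as a subspace of the Hilbert cube $[0,1]^{\mathbb{N}}$, with the metric $|x-y| = \sup_k 2^{-k}|x_k-y_k|$. Unless otherwise stated, diameters and distances refer to this metric. Fix a base point $o \in X$. The two lemmas above apply to every tame subset $Y$ of $X$.

\begin{defn}
A \emph{flag} is a finite chain $\{o\} = Y_0 \subset Y_1 \subset \cdots \subset Y_M = X$ of connected tame sets. Its \emph{cells} are $\{o\}$ and the sets $Y_i \sm Y_{i-1}$. A \emph{refinement} is a flag obtained by inserting further sets into the chain.

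A set is \emph{saturated} if it is closed, contains $o$, and is a union of cells. A path $\gamma$ is \emph{descending} if $\gamma(s) \in Y_i$ implies $\gamma(t) \in Y_i$, for all $i$ and all $t \geq s$.
\end{defn}

A saturated set remains saturated after refinement. A path which is descending for a refinement is descending for the original flag.

\begin{lem}
\label{lem:descending}
Fix a flag.
\begin{enumerate}[label=(\roman*)]
\item Every point other than $o$ is joined to $o$ by a descending arc.
\item A descending path which enters a saturated set never leaves it.
\item If a saturated set $G$ is a finite tree, then every arc in $G$ ending at $o$ is descending, for this flag and for all its refinements.
\end{enumerate}
\end{lem}

\begin{proof}
(i) From a point of $Y_i \sm Y_{i-1}$, follow an arc in $Y_i$ until it first meets $Y_{i-1}$, and repeat.

(ii) The path runs through finitely many cells, spending an interval of time in each. It leaves each cell at a point of the closure of that cell. Now use that the saturated set is closed and is a union of cells.

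(iii) Let $a \in G \cap Y_i$. By (i) and (ii), $a$ is joined to $o$ within $G \cap Y_i$. So $Y_i$ contains the arc of $G$ from $a$ to $o$. The same argument applies in any refinement.
\end{proof}

The next three lemmas describe the refinements we need. In each of them a flag $Y_0 \subset \cdots \subset Y_M$ is given.

\begin{lem}
\label{lem:thicken}
Let $D$ be saturated and let $U \supset D$ be open. There is a refinement with a saturated set $D'$ such that $D \subset \interior(D')$ and $D' \subset U$.
\end{lem}

\begin{proof}
We construct closed sets $D_i' \subset U \cap Y_i$ such that $D_i'$ is a neighborhood of $D \cap Y_i$ in $Y_i$, and $D_i' \cap Y_{i-1} = D_{i-1}'$. Start with $D_0' = \{o\}$.

If $Y_i \sm Y_{i-1} \subset D$, put $D_i' = D_{i-1}' \cup (Y_i \sm Y_{i-1})$. This set is closed because $D$ is closed. Its complement in $Y_i$ is $Y_{i-1} \sm D_{i-1}'$, whose closure misses $D$.

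Otherwise $D \cap Y_i \subset Y_{i-1}$. By Lemma \ref{lem:tame nbhd}, this set has a tame neighborhood $E \subset U$ in $Y_i$ such that $E \cap Y_{i-1} \subset D_{i-1}'$ and each component of $E$ meets $D$. Insert the connected tame set $Y_{i-1} \cup E$ into the flag, and put $D_i' = D_{i-1}' \cup E$.

Finally take $D' = D_M'$.
\end{proof}

\begin{lem}
\label{lem:compact}
Let $K \subset X$ be compact and $\varepsilon > 0$. There is a refinement with a compact saturated set $P \supset K$ such that every cell contained in $P$ has diameter less than $\varepsilon$.
\end{lem}

\begin{proof}
A non-empty compact subset of a connected tame set $Y$ lies in a locally connected subcontinuum of $Y$. To see this, map the Cantor set onto it, and extend the map over the complementary intervals by paths in $Y$ whose diameters tend to $0$. The image of the resulting path is a locally connected continuum, and so is tame.

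Put $Q_{M+1} = K$. For $i = M, \ldots, 1$, choose a locally connected continuum $Q_i \subset Y_i$ containing $o$ and $Q_{i+1} \cap Y_i$. Insert the sets $Y_{i-1} \cup Q_i$, and let $P = Q_1 \cup \cdots \cup Q_M$. Then $P \cap (Y_i \sm Y_{i-1}) = Q_i \sm Y_{i-1}$, so $P$ is saturated.

Now let $Y' \subset Y''$ be consecutive members of the new flag with $Y'' \sm Y' \subset P$. Cover the compact set $\overline{Y'' \sm Y'}$ by finitely many connected tame subsets of $Y''$ of diameter less than $\varepsilon$. Since $Y''$ is connected, they can be listed so that each meets $Y'$ or an earlier one. Add them to $Y'$ one at a time, and insert the resulting sets.
\end{proof}

\begin{lem}
\label{lem:landing}
Let $P$ be compact and saturated, let $G' \subset P$ be a saturated finite tree (possibly $\{o\}$), and let $\varepsilon > 0$. There are a refinement, a saturated finite tree $G$ with $G' \subset G \subset P$, and an open set $O \supset P$ with the following property. If a descending path runs from a point of $O$ to $o$, then its initial part, up to the first point in $G$, has diameter less than $\varepsilon$.
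\end{lem}

\begin{proof}
Choose $k$ with $2^{-k} < \varepsilon$, and then $\delta > 0$ with $2^{k+1} M \delta < \varepsilon$. For integers $r_1,\ldots,r_k$, the intersection of strips
\[ \{x \in X : |x_j - r_j\delta| < \delta \text{ for } j = 1,\ldots,k\} \]
will be called a \emph{box}. Its \emph{color} is the list of parities of the $r_j$. There are $2^k$ colors. The boxes form an open cover of $X$, and distinct boxes of one color are disjoint.

Put $E_0 = \{o\}$. For $i = 1,\ldots,M$ in turn, we choose a finite family $\mathcal{B}_i$ of connected tame subsets of $Y_i$, with union $E_i$, such that:
\begin{itemize}
\item each member contains a marked point of $P$, and lies in a box, whose color we assign to it;
\item $E_i$ is a neighborhood of $P \cap Y_i$ in $Y_i$, and $E_i \cap Y_{i-1} \subset E_{i-1}$.
\end{itemize}
This is possible by Lemma \ref{lem:blob} and compactness. Around a point of $P \cap Y_{i-1}$ use a neighborhood which meets $Y_{i-1}$ only inside $E_{i-1}$. Around any other point of $P \cap Y_i$ use one which misses $Y_{i-1}$. Let $O = \interior(E_M)$.

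Starting from $G'$, attach the marked points one at a time. For each, follow a descending arc towards $o$ until it first meets the tree built so far. By Lemma \ref{lem:descending}, the result is a finite tree $G \subset P$ whose arcs towards $o$ are descending. Thus each $G \cap Y_i$ is a subtree containing $o$.

Between $Y_{i-1}$ and $Y_i$, first insert $Y_{i-1} \cup (G \cap Y_i)$. Then add to this set the members of $\mathcal{B}_i$, one color at a time, inserting each of the resulting sets. All the inserted sets are connected and tame, and $G$ is saturated for the new flag.

Let $\gamma$ be descending for the new flag and start in $O$. Suppose that $\gamma(s) \in E_i \sm Y_{i-1}$. Then $\gamma$ stays in $E_i$ until it meets $G \cup Y_{i-1}$. If it reaches $Y_{i-1}$ first, it does so at a point of $E_i \cap Y_{i-1}$. This point is either $o$ or lies in $E_j \sm Y_{j-1}$ for some $j < i$. The starting point is also either $o$ or in one of these sets.

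It follows that the time before $\gamma$ meets $G$ splits into at most $2^k M$ intervals, on each of which $\gamma$ lies in the union of the boxes of one color. By connectedness it lies in a single box on each interval. So each of the first $k$ coordinates varies by at most $2^{k+1} M \delta < \varepsilon$ on the initial part. The other coordinates contribute less than $2^{-k}$ to its diameter.
\end{proof}

\section{Definition of the function $\ell$}
\label{sec:definition}

Write $X = \bigcup_n K_n$ with each $K_n$ compact. We construct a sequence of flags, each refining the one before. Start with the flag $\{o\} \subset X$, and put $P_0 = G_0 = \{o\}$. Stage $n \geq 1$ has three steps.

\begin{enumerate}[label=(\arabic*)]
\item By Lemma \ref{lem:compact}, obtain a compact saturated set $P_n \supset K_n \cup P_{n-1}$ whose cells have diameter less than $2^{-n}$.
\item Apply Lemma \ref{lem:landing} to $P_n$ and $G_{n-1}$, with $\varepsilon = 2^{-n}$. This gives a tree $G_n$ and an open set $O_n \supset P_n$. Declare each set $P_n \cap Y$, where $Y$ belongs to the current flag, to be a \emph{base set}. Base sets are compact and saturated, and $P_n$ is one of them.
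\item For each base set $D$ declared so far, define saturated sets $D_t$ for those $t \in [0,1] \cap 2^{-n}\mathbb{Z}$ not yet treated, in order of increasing denominator. Put $D_0 = D$, and let $D_1$ be a saturated neighborhood of $D$. If $t$ has denominator exactly $2^m$, where $m \geq 1$, let $D_t$ be a saturated neighborhood of $D_{t-2^{-m}}$ contained in $\interior(D_{t+2^{-m}})$. If $t = 2^{-m}$, require also that $D_t$ lie within $2^{-m}$ of $D$. Each of these sets is provided by Lemma \ref{lem:thicken}.
\end{enumerate}
Each stage involves finitely many refinements.

For a base set $D$ we have $D_s \subset \interior(D_t)$ whenever $s < t$. So, as in Urysohn's lemma, the function
\[ g_D(x) = \inf \big( \{t : x \in D_t\} \cup \{1\} \big) \]
is continuous. It has two further properties.
\begin{enumerate}[label=(\textbf{G\arabic*})]
\item \label{G1} $g_D^{-1}(0) = D$, and $g_D(y_j) \to 0$ implies $\dist(y_j,D) \to 0$.
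\item \label{G2} $g_D$ is non-increasing along every arc in any $G_n$ which ends at $o$.
\end{enumerate}
The first is clear from the construction. The second follows from parts (ii) and (iii) of Lemma \ref{lem:descending}.

Enumerate the functions $g_D$ as $g_1, g_2, \ldots$, and put
\[ \rho(x,y) = \sum_{k=1}^\infty 2^{-k} |g_k(x) - g_k(y)| . \]

\begin{lem}
\label{lem:rho}
The function $\rho$ is a compatible metric on $X$.
\end{lem}

\begin{proof}
It is a continuous pseudometric. Let $x \neq y$, and choose $n$ with $x,y \in P_n$ and $2^{-n} < |x-y|$. After step (2) of stage $n$ the two points lie in different cells. So some base set contains exactly one of them, and $\rho(x,y) > 0$ by \ref{G1}.

Suppose $\rho(y_j,z) \to 0$, and let $z \in P_n$. Then $\dist(y_j,P_n) \to 0$ by \ref{G1}. Hence every subsequence of $(y_j)$ has a further subsequence which converges in $X$. Its limit is at $\rho$-distance $0$ from $z$. Thus $y_j \to z$.
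\end{proof}

For a continuous real function $u$ on a compact interval, the formula
\[ S \mapsto \int_{\mathbb{R}} \# \big( S \cap u^{-1}(t) \big) \, dt \]
defines a Borel measure, possibly infinite, which vanishes on points. Its value on a subinterval is the total variation of $u$ there. This is Banach's indicatrix theorem; see \cite[2.10.10--2.10.13]{Federer}. For a path $\gamma$ and a Borel set $A \subset X$, define
\[ V_k(\gamma,A) = \int_0^1 \# \{s : \gamma(s) \in A, \ g_k(\gamma(s)) = t\} \, dt , \qquad \ell(\gamma,A) = \sum_{k=1}^\infty 2^{-k} V_k(\gamma,A) . \]
The \emph{length} of $\gamma$ is $\ell(\gamma) = \ell(\gamma,X)$. It is at least the $\rho$-distance between any two points of $\gamma$.

\section{Properties of the function $\ell$}
\label{sec:properties}

Let $T = \bigcup_n G_n$. For $p,q \in T$, write $[p,q]$ for the arc between them in any $G_n$ which contains both. Let $r_n(p)$ be the first point of $[p,o]$ in $G_n$. For $m \geq n$, the map $r_n$ is continuous on $G_m$, and $r_n \circ r_m = r_n$. By Lemmas \ref{lem:descending}(iii) and \ref{lem:landing},
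\begin{equation}
\label{eq:landing}
\diam\,[p,r_n(p)] < 2^{-n} \qquad \text{for all } p \in T \cap O_n .
\end{equation}

\begin{defn}
Let $q_n \in G_n$ be points such that $r_n(q_{n+1}) = q_n$ for all $n \geq 0$, and suppose $q_n \to z$ in $X$. The \emph{route} determined by $(q_n)$ is the path which starts at $z$ and runs through the arcs $\ldots, [q_3,q_2], [q_2,q_1], [q_1,o]$.
\end{defn}

If $z \in O_n$, then $q_m \in O_n$ for all large $m$. By (\ref{eq:landing}), the part of the route from $z$ to $q_n$ then has diameter at most $2^{-n}$. Since $z \in O_n$ for all large $n$, a route is indeed continuous.

For $p \in T$, the arc $[p,o]$ is a route from $p$. It follows that a terminal part of a route is again a route.

By \ref{G2} and continuity, every $g_k$ is non-increasing along every route. Consequently:
\begin{itemize}
\item if $\beta$ is a subpath of a route, with ends $a$ and $b$, then $\ell(\beta) = \rho(a,b) \leq 1$;
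\item a route which enters $P_n$ stays in $P_n$.
\end{itemize}

\begin{prop}
\label{prop:merge}
Let $z \in X$.
\begin{enumerate}[label=(\roman*)]
\item Suppose $y_j \to z$, and let $\alpha_j$ be a route from $y_j$. After passing to a subsequence, there are a route $\alpha$ from $z$ and points $m_j$, lying on both $\alpha_j$ and $\alpha$, such that $m_j \to z$.
\item There is a route from $z$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\alpha_j$ be determined by $(q_n^j)_n$. The trees $G_n$ are compact, so we may assume that $q_n^j \to q_n \in G_n$ as $j \to \infty$, for each $n$. By continuity, $r_n(q_{n+1}) = q_n$.

If $z \in O_n$, then $y_j \in O_n$ for large $j$, and so $|y_j - q_n^j| \leq 2^{-n}$. Hence $|z - q_n| \leq 2^{-n}$ for all large $n$. Thus $(q_n)$ determines a route $\alpha$ from $z$.

Fix a large $n$. In the finite tree $G_n$, the point where $[q_n^j,o]$ first meets $[q_n,o]$ tends to $q_n$ as $j \to \infty$. This point lies on both routes. Therefore $\limsup_j \dist(z, \alpha_j \cap \alpha) \leq 2^{-n}$. Since $n$ is arbitrary, we may take for $m_j$ a point of $\alpha_j \cap \alpha$ nearest to $z$.

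(ii) For large $j$ we have $z \in O_j$. By Lemmas \ref{lem:descending}(i) and \ref{lem:landing}, there is a point $p_j \in G_j$ with $|p_j - z| < 2^{-j}$. Apply (i) to the routes $[p_j,o]$.
\end{proof}

A route which comes close to $P_n$ must enter it soon afterwards.

\begin{prop}
\label{prop:collar}
Let $g = g_{P_n}$ and $s > 0$. There is $t \in (0,1)$ such that $\ell(\alpha, \{0 < g \leq t\}) \leq s$ for every route $\alpha$.
\end{prop}

\begin{proof}
Otherwise there are routes $\alpha_j$ with $\ell(\alpha_j, \{0 < g \leq 1/j\}) > s$. Replacing $\alpha_j$ by a terminal part, we may assume that its initial point $y_j$ satisfies $g(y_j) \leq 1/j$. By \ref{G1} we may also assume that $y_j \to z \in P_n$.

Take $\alpha$ and $m_j$ from Proposition \ref{prop:merge}(i). The route $\alpha$ lies in $P_n$, so $\alpha_j$ lies in $P_n$ from the point $m_j$ on. Hence $s < \rho(y_j,m_j)$. But $\rho(y_j,m_j) \to 0$, a contradiction.
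\end{proof}

\section{Convex metrics from $\ell$}
\label{sec:convex}

We now allow the weights to depend on position.

\begin{defn}
A \emph{penalty} is a function of paths of the form
\[ \Pi(\gamma) = \sum_{i=1}^\infty a_i V_{k_i}(\gamma,A_i), \]
with numbers $a_i \geq 0$ and Borel sets $A_i \subset X$. A function $L = \ell + \Pi$ is an \emph{admissible length} if there is a bounded non-decreasing function $\omega$, with $\omega(s) \to 0$ as $s \to 0$, such that $L(\beta) \leq \omega(\ell(\beta))$ for every subpath $\beta$ of a route.
\end{defn}

The number $L(\gamma)$ is the total mass of a Borel measure on the domain of $\gamma$. This measure vanishes on points, and its value on a Borel set $S$ depends only on the restriction of $\gamma$ to $S$. In particular, $L$ is additive.

For $x,y \in P_n$, put
\[ d_n^L(x,y) = \inf \{L(\gamma) : \gamma \text{ is a path in } P_n \text{ from } x \text{ to } y\} . \]
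These numbers are non-increasing in $n$. For $x,y \in X$, put $d^L(x,y) = \lim_n d_n^L(x,y)$.

\begin{lem}
\label{lem:metrics}
If $L$ is admissible, then $d^L$ is a bounded compatible metric on $X$, and $d_n^L$ is a compatible convex metric on $P_n$.
\end{lem}

\begin{proof}
Both functions are symmetric, satisfy the triangle inequality, and are at least $\rho$. Any two points of $P_n$ are joined in $P_n$ by two routes to $o$. So both functions are at most $2\omega(1)$.

Let $y_j \to z$. By Proposition \ref{prop:merge}, along a subsequence we can go from $y_j$ to $m_j$ on one route, and from $m_j$ back to $z$ on another. This path has $L$-length at most
\[ \omega(\rho(y_j,m_j)) + \omega(\rho(z,m_j)), \]
which tends to $0$. The path lies in every $P_n$ which contains $y_j$ and $z$. The argument applies to every subsequence of $(y_j)$, so both metrics are compatible.

If $L(\gamma)$ is finite, then the $L$-length of an initial part of $\gamma$ depends continuously on its end point. Hence $d_n^L$ has approximate midpoints. By compactness of $P_n$ it has exact midpoints, and a complete metric with midpoints is convex \cite[Theorem 2.4.16]{BBI}.
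\end{proof}

An \emph{excursion} from $P_n$ is a path whose two ends lie in $P_n$ and whose remaining points do not. The next lemma makes excursions expensive at little cost to the routes.

\begin{lem}
\label{lem:penalty}
Let $L$ be admissible, $n \geq 1$ and $\eta > 0$. There is a penalty $\Pi$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\Pi(\gamma) = 0$ for every path $\gamma$ in $P_n$;
\item $\Pi(\beta) \leq \omega'(\ell(\beta))$ for every subpath $\beta$ of a route, where $\omega'$ is non-decreasing, $\omega' \leq 4\eta$, and $\omega'(s) \to 0$ as $s \to 0$;
\item $\Pi(\gamma) \geq \min\{\eta, d_n^L(a,b)\}$ for every excursion $\gamma$ from $P_n$ with ends $a,b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g = g_{P_n} = g_k$, and put $c_j = 2^{-j}\eta$ for $j \geq 0$. By Lemma \ref{lem:metrics} and compactness, there is $s_j > 0$ such that, for $a,b \in P_n$,
\[ d_n^L(a,b) \geq c_j/2 \quad \text{implies} \quad \rho(a,b) \geq s_j . \]
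Let $t_j$ be given by Proposition \ref{prop:collar} for $s = s_j$, and let $A_j = \{0 < g \leq t_j\}$. Define $\Pi = \sum_{j \geq 0} \Pi_j$, where
\[ \Pi_j(\gamma) = \frac{c_j}{s_j} \, \ell(\gamma,A_j) + \frac{c_j}{t_j} \, V_k(\gamma,A_j) . \]
Property (i) holds because $A_j \cap P_n = \emptyset$.

Let $\beta$ be a subpath of a route. Then $\ell(\beta,A_j) \leq s_j$. Also $V_k(\beta,A_j) \leq t_j$, since $g$ is monotone along $\beta$. So $\Pi_j(\beta) \leq 2c_j$. Moreover $\Pi_j \leq C_j \ell$, where $C_j = c_j/s_j + 2^k c_j/t_j$. Thus (ii) holds with
\[ \omega'(s) = \sum_{j \geq 0} \min\{2c_j, C_j s\} . \]

For (iii) we may assume $a \neq b$. Let $j$ be least such that $d_n^L(a,b) \geq c_j/2$. Then $c_j \geq \min\{\eta, d_n^L(a,b)\}$, so it suffices to show that $\Pi_j(\gamma) \geq c_j$. If $g \leq t_j$ on $\gamma$, then all of $\gamma$ except its ends lies in $A_j$, and $\ell(\gamma,A_j) \geq \rho(a,b) \geq s_j$. Otherwise $g$ takes every value in $(0,t_j]$ on $\gamma$, and $V_k(\gamma,A_j) \geq t_j$. In either case $\Pi_j(\gamma) \geq c_j$.
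\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity was noted in the introduction, and a one-point space needs no argument. So let $X$ be as above.

We define admissible lengths $L_m$ and integers $n_1 < n_2 < \cdots$, starting with $L_0 = \ell$. Suppose $L_{m-1}$ is given. On the compact set $P_m \times P_m$, the continuous functions $d_n^{L_{m-1}}$, $n \geq m$, decrease to the continuous function $d^{L_{m-1}}$. By Dini's theorem we can choose $n_m \geq m$, larger than the previous integers, so that
\begin{equation}
\label{eq:dini}
d_{n_m}^{L_{m-1}}(x,y) < d^{L_{m-1}}(x,y) + 2^{-m} \qquad \text{for all } x,y \in P_m .
\end{equation}
Let $\Pi^{(m)}$ be the penalty given by Lemma \ref{lem:penalty} for $L_{m-1}$, $n_m$ and $\eta = 2^{-m}$. Put $L_m = L_{m-1} + \Pi^{(m)}$.

Now let $L = \ell + \sum_m \Pi^{(m)}$. The functions $\omega'$ belonging to the $\Pi^{(m)}$ are bounded by $4 \cdot 2^{-m}$. Their sum is therefore bounded and tends to $0$ at $0$, so $L$ is admissible. By Lemma \ref{lem:metrics}, $d = d^L$ is a bounded compatible metric on $X$.

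Fix $x,y \in X$, and choose $m$ with $x,y \in P_m$. Write $P = P_{n_m}$. For $m' \geq m$ the penalty $\Pi^{(m')}$ vanishes on paths in $P$. So $L = L_{m-1}$ on such paths, and the metric $\delta = d_{n_m}^L$ on $P$ equals $d_{n_m}^{L_{m-1}}$.

\begin{claim}
$d(x,y) = \delta(x,y)$.
\end{claim}

\begin{proof}[Proof of Claim]
\renewcommand{\qedsymbol}{$\square$ (Claim)}
Clearly $d \leq \delta$ on $P$. Let $\gamma$ be a path from $x$ to $y$ which lies in some $P_n$ and has $L(\gamma) < \infty$. We must show that $L(\gamma) \geq \delta(x,y)$.

If $\Pi^{(m)}(\gamma) \geq 2^{-m}$, then (\ref{eq:dini}) gives
\[ L(\gamma) \geq L_{m-1}(\gamma) + 2^{-m} \geq d^{L_{m-1}}(x,y) + 2^{-m} > \delta(x,y) . \]

Suppose instead that $\Pi^{(m)}(\gamma) < 2^{-m}$. The intervals complementary to $S = \gamma^{-1}(P)$ give countably many excursions $\gamma_1, \gamma_2, \ldots$ from $P$. Let $a_i, b_i$ be the ends of $\gamma_i$. Since $\Pi^{(m)}(\gamma_i) < 2^{-m}$, Lemma \ref{lem:penalty}(iii) yields
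\[ \delta(a_i,b_i) \leq \Pi^{(m)}(\gamma_i) \leq L(\gamma_i) . \]
Given $\varepsilon > 0$, replace each $\gamma_i$ by a path $\gamma_i'$ in $P$ with the same domain and ends, such that $L(\gamma_i') \leq L(\gamma_i) + 2^{-i}\varepsilon$.

The numbers $L(\gamma_i')$ are summable, so the $\rho$-diameters of the $\gamma_i'$ tend to $0$ if there are infinitely many of them. Hence the resulting map $\gamma'$ is continuous. It is a path in $P$ which agrees with $\gamma$ on $S$, so the contribution of $S$ to the length is unchanged. Thus
\[ \delta(x,y) \leq L(\gamma') \leq L(\gamma) + \varepsilon . \]
Letting $\varepsilon \to 0$ proves the Claim.
\end{proof}

By Lemma \ref{lem:metrics} there is a $\delta$-segment in $P$ from $x$ to $y$. Let $p,q$ lie on it, in this order. Then
\[ d(x,y) \leq d(x,p) + d(p,q) + d(q,y) \leq \delta(x,p) + \delta(p,q) + \delta(q,y) = \delta(x,y) = d(x,y) . \]
Since $d \leq \delta$ term by term, it follows that $d(p,q) = \delta(p,q)$. So this $\delta$-segment is a $d$-segment, and $d$ is convex.
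\end{proof}

\section{Complete spaces}
\label{sec:examples}

The metric in Theorem \ref{thm:main} cannot always be chosen complete, even when $X$ is completely metrizable. Let $e_{j,k}$, for $j,k \geq 1$, be orthonormal vectors in Hilbert space. Let $R_j$ be the polygonal ray with successive vertices $0, e_{j,1}/j, e_{j,2}/j, \ldots$. The space $X = \bigcup_j R_j$ is closed in Hilbert space, and it is $\sigma$-compact, connected and locally path connected.

Let $d$ be any compatible convex metric on $X$. The rays converge to $0$, so $R_j$ is $d$-bounded for large $j$. Since $X$ contains no simple closed curve, each initial arc of $R_j$ is a segment. Hence $R_j$ is isometric to a bounded half-open interval. As $R_j$ is closed in $X$, the metric $d$ is not complete.

\bigskip
Our second example shows that Lemma \ref{lem:tame nbhd} is false for separable complete spaces. Start with a unit segment $\sigma_0$, with one end $o$ as root. Attach a new unit segment, by one end, at each point of a countable dense subset of its interior. Repeat this on every new segment, indefinitely. Let $Y$ be the completion of the resulting tree in its path metric, and let $C$ be the set of points at distance at least $\frac12$ from $o$.

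Suppose that $E$ is tame and $C \subset E \subset Y \sm \{o\}$. The components of $E$ form a discrete family of closed subtrees of $Y$. Each has a unique point nearest to $o$. The set $S$ of these points has no accumulation point and does not contain $o$. Every arc from $o$ to a point of $C$ meets $S$.

Put $a_0 = o$. Suppose the segment $\sigma_i$ is attached at $a_i$, and the arc from $o$ to $a_i$ misses $S$. The far end of $\sigma_i$ lies in $C$, so $\sigma_i$ has a first point $s_i \neq a_i$ in $S$. Choose a segment $\sigma_{i+1}$ attached at a point $a_{i+1}$ strictly between $a_i$ and $s_i$, and within $2^{-i}$ of $s_i$.

The arcs from $o$ to the points $a_i$ increase and miss $S$, so they have length less than $\frac12$. Hence $(a_i)$ converges in $Y$. The distinct points $s_i$ converge to the same limit, a contradiction.

This tree does have a convex metric. So the example is no obstruction to a general positive answer to Bing's problem, but it shows that such an answer needs a substitute for Lemma \ref{lem:tame nbhd}.

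\end{document}
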